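\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{cond}{Condition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Necessary and Sufficient Conditions for the Tracy--Widom Law\\ of F Type Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be independent $p\times n$ and $p\times m$ matrices whose entries are i.i.d.\ copies of real variables $\xi$ and $\zeta$ with mean zero and variance one. Let $\lambda_1$ be the largest root of $\det(\lambda YY^T-XX^T)=0$, and let $p,m,n$ grow proportionally. We determine exactly when $\lambda_1$, centered deterministically and scaled as in the Gaussian case, has a Tracy--Widom limit. If $\lim p/m<1$, the condition is $\Pp(|\xi|>t)=o(t^{-4})$ and $\Pp(|\zeta|>t)=o(t^{-8/3})$. If $\lim p/m>1$, it is that both tails are $o(t^{-8/3})$. In the singular case, therefore, neither a fourth moment nor a matching third moment is needed. The centering is explicit, and we also determine when the Gaussian centering may be kept.

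\smallskip
{\small\bf KEY WORDS}: Tracy--Widom distribution, largest root, F matrix, heavy tails, barrier method.
\end{abstract}

\section{Introduction}

Many procedures of multivariate analysis compare two sample covariance matrices through the roots of
\begin{equation}\label{det}
\det(\lambda YY^T-XX^T)=0,
\end{equation}
where $X$ is $p\times n$ and $Y$ is $p\times m$. Roy's test uses the largest root $\lambda_1$. If $YY^T$ is invertible, this is the top eigenvalue of the F matrix $(YY^T)^{-1}XX^T$. If $m<p<m+n$, there is no such matrix, but (\ref{det}) still has a largest finite root. When the dimension is comparable to the sample sizes, the test is calibrated by the law of Tracy and Widom \cite{TW}. One would like to know for which data this is correct.

Johnstone \cite{J08} obtained the Tracy--Widom limit for Gaussian data with $p$ even and $\lim p/m<1$. Han, Pan and Zhang \cite{HPZ} extended it to independent entries with all moments bounded. They also treated $\lim p/m>1$, provided the third moments of $X$ match the Gaussian ones. A wider model with an invertible denominator was studied in \cite{HPY}, again with all moments.

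For a single covariance matrix, more is known about tails. Following Lee and Yin \cite{LY}, Ding and Yang \cite{DY} showed that $\Pp(|\xi|>t)=o(t^{-4})$ is necessary and sufficient at the upper edge. Yang \cite{Y} proved sufficiency for non-diagonal populations. Inserted in the conditioning argument of \cite{HPZ}, this relaxes the assumption on $X$ when $p<m$. At the lower edge, Bao, Lee and Xu \cite{BLX} studied symmetric laws with exact power tails. They found a transition at exponent $8/3$, and a shift of the center starting at $10/3$. Recent work such as \cite{CL} replaces independence by strong concentration of quadratic forms, which excludes heavy tails.

This paper gives necessary and sufficient conditions in both regimes of \cite{HPZ}, for arbitrary laws of variance one. Symmetry and regular variation are not assumed. The exponents $8/3$ and $10/3$ of \cite{BLX} reappear. When $p>m$ they govern \emph{both} samples, because large entries of $X$ no longer produce outliers.

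We now outline the proof. For $p<m$ we condition on $Y$, as in \cite{HPZ}, and expand the resulting random edge. For $p>m$, the number $\lambda_1/(1+\lambda_1)$ is the top eigenvalue of a projection compressed to the kernel of $[X,Y]$. We compare it with a model that keeps the rare rows containing large entries and has Gaussian rows almost everywhere else. For that model the limit follows from Fan and Johnstone \cite{FJ}. The comparison needs no local law for the non-Gaussian matrix, because the required resolvent bounds are built into the test function. For necessity, we change the number of rows containing a large entry by order $p^{1/3}$. If the tail condition fails, this has bounded entropy cost and moves $\lambda_1$ by order $p^{-2/3}$. It forces a Gaussian lower bound on the left tail, which the Tracy--Widom law does not satisfy.

Several devices are borrowed. Barrier potentials come from \cite{BSS}. Their use for heavy-tailed matrices comes from \cite{SV,CT}, and their dual form from \cite{ALO}. Cutoffs inside a Lindeberg test function appear in \cite{TV}, and an auxiliary ensemble matching a large fourth moment appears in \cite{LY}. Bounding fluctuations from below by a change of measure is in the spirit of \cite{Ch}.

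Section 2 states the results and Section 3 applies them to a test. Section 4 proves sufficiency for $p<m$. Sections 5 and 6 prove it for $p>m$, first for Gaussian rows and then in general. Section 7 proves necessity.

\section{The main results}

Put $N=m+n$ and $r=N-p$.

\begin{cond}\label{c1}
As $p\to\infty$, $p/m\to d_1\in(0,\infty)\setminus\{1\}$, $p/n\to d_2\in(0,\infty)$, and $\lim p/N<1$.
\end{cond}

\begin{cond}\label{c2}
The matrices $X$ and $Y$ are independent. Their entries are i.i.d.\ copies of fixed real variables $\xi$ and $\zeta$, respectively, each with mean zero and variance one.
\end{cond}

With probability tending to one, (\ref{det}) has a largest root $\lambda_1$. Otherwise set $\lambda_1=0$. With $\alpha=\arcsin\sqrt{p/N}$ and $\beta=\arcsin\sqrt{n/N}$, define
\[
\mu_p=\tan^2(\alpha+\beta),\qquad \sigma_p^3=\frac{16\mu_p^3}{N^2\sin2\alpha\,\sin2\beta\,\sin^2(2\alpha+2\beta)} .
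\]
These are the constants of \cite{J08,HPZ}, up to an additive $O(1/p)$ in $\mu_p$ and a factor $1+o(1)$ in $\sigma_p\asymp N^{-2/3}$. Next let
\[
u_p=\frac{p-\sqrt{prm/n}}N,\qquad v_p=\frac{p+\sqrt{prn/m}}N .
\]
Then $u_p<0<v_p<1$ if $p<m$, and $0<u_p<1<v_p$ if $p>m$. These numbers arise from the function
\begin{equation}\label{Lam}
\Lambda(u)=\frac{v(1-u)}{u(v-1)},\quad\text{where } nu+mv=p;\qquad \frac{\Lambda'}{\Lambda}=\frac{p-nu^2-mv^2}{mu(1-u)v(v-1)} .
\end{equation}
Its only critical point below $p/N$ is $u_p$, which corresponds to $v_p$. It is a nondegenerate local minimum, with $\Lambda(u_p)=\mu_p$.

For a random variable $\chi$, write $\chi\in\T_a$ if $t^a\Pp(|\chi|>t)\to0$ as $t\to\infty$. Set
\[
V_\chi(t)=\E\frac{\chi^2}{1+t\chi^2},\qquad
\mu_p^*=\begin{cases}\mu_p/V_\zeta(v_p/p),& d_1<1,\\ \mu_pV_\xi(u_p/p)/V_\zeta(v_p/p),& d_1>1.\end{cases}
\]
Let $F_1$ be the type-1 Tracy--Widom distribution. We ask whether there is a deterministic sequence $a_p$ with
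\begin{equation}\label{tw}
\lim_{p\to\infty}\Pp\Big(\frac{\lambda_1-a_p}{\sigma_p}\le s\Big)=F_1(s)\qquad\text{for all } s\in\R .
\end{equation}

\begin{thm}\label{main}
Assume Conditions \ref{c1} and \ref{c2}.
\begin{itemize}
\item[(i)] If $d_1<1$, then (\ref{tw}) holds for some $a_p$ if and only if $\xi\in\T_4$ and $\zeta\in\T_{8/3}$.
\item[(ii)] If $d_1>1$, then (\ref{tw}) holds for some $a_p$ if and only if $\xi\in\T_{8/3}$ and $\zeta\in\T_{8/3}$.
\end{itemize}
In both cases one may take $a_p=\mu_p^*$.
\end{thm}

\begin{cor}\label{cor}
Assume Conditions \ref{c1} and \ref{c2}. If $d_1<1$, then (\ref{tw}) holds with $a_p=\mu_p$ if and only if $\xi\in\T_4$ and $\zeta\in\T_{10/3}$. If $d_1>1$, it holds with $a_p=\mu_p$ if and only if
\[
\xi,\zeta\in\T_{8/3}\quad\text{and}\quad V_\xi(u_p/p)-V_\zeta(v_p/p)=o(p^{-2/3}).
\]
The last condition holds if $\xi,\zeta\in\T_{10/3}$. When $\xi$ and $\zeta$ have the same law, it holds only then.
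\end{cor}

\begin{proof}
By Theorem \ref{main}, the question is whether $\mu_p^*-\mu_p=o(p^{-2/3})$. We have $1-V_\chi(t)\asymp\E\chi^2\min(1,t\chi^2)$. This is monotone in $t$, and it is $o(t^{2/3})$ as $t\downarrow0$ exactly when $\chi\in\T_{10/3}$. For the last assertion, use
\begin{equation}\label{diffV}
V_\xi(u_p/p)-V_\xi(v_p/p)=\E\frac{(v_p-u_p)\xi^4/p}{(1+u_p\xi^2/p)(1+v_p\xi^2/p)}\ge cp\,\Pp(\xi^2>p).\qedhere
\end{equation}
\end{proof}

The entries in \cite{HPZ} need not be identically distributed. The third moment condition can be removed in that setting too.

\begin{thm}\label{nonid}
Assume Condition \ref{c1} with $d_1>1$. Suppose the entries of $X$ and $Y$ are independent and real, with mean zero, variance one and uniformly bounded sixth moments. Then (\ref{tw}) holds with $a_p=\mu_p$.
\end{thm}

\begin{rmk}
As in \cite{HPZ}, the value $d_1=1$ is excluded. We treat real entries only, and we do not identify the limit law when the tail conditions fail.
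\end{rmk}

\section{Application: equality of two covariance matrices}

Suppose we observe $\Sigma_1^{1/2}X$ and $\Sigma_2^{1/2}Y$, with $\Sigma_1,\Sigma_2$ invertible, and test $\Sigma_1=\Sigma_2$. Under this hypothesis the largest root is $\lambda_1$. Roy's test rejects when it exceeds $\mu_p+\sigma_pF_1^{-1}(1-\text{level})$.

Let $\xi$ and $\zeta$ be standardized Student variables with $k$ degrees of freedom. For $d_1<1$ the Tracy--Widom calibration is valid exactly when $k>4$. For $d_1>1$ it is valid exactly when $k>10/3$. If $d_1>1$ and $8/3<k<10/3$, then (\ref{diffV}) shows that the size of the test tends to one. Replacing $\mu_p$ by $\mu_p^*$ restores the nominal size. For $k\le8/3$, no deterministic centering gives (\ref{tw}).

\section{Proof of Part (i) of Theorem \ref{main}: sufficiency}

\subsection{Notation and known results}

The constants $c,C>0$ may change from line to line. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D$. We use the inequalities of Azuma, Efron--Stein, Khintchine--Kahane and Rosenthal, and Talagrand's inequality for convex Lipschitz functions; see \cite{BLM}. Put
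\[
\delta_N=N^{-0.45}+\sum_\chi\E\chi^2\min(1,\chi^2/N)=o(N^{-1/3}),
\]
where the sum is over those $\chi\in\{\xi,\zeta\}$ that belong to $\T_{8/3}$.

Let $W=[X,Y]$, and let $\Pi$ be the projection of $\R^N$ onto the last $m$ coordinates. We write $P_K$ for the projection onto a subspace $K$, $P_I$ for the projection onto a set $I$ of coordinates, and $\tr_IB=\tr P_IB$. Given a symmetric $A\ge0$, let $\theta(K)$ be the top eigenvalue of the compression $A_K$ of $A$ to $K$. Unless stated otherwise, $A=\Pi$. For $x>\theta(K)$, let $B_K(x)=(x-A_K)^{-1}$, extended by zero on $K^\perp$. Then $B=B_K(x)\ge P_K/x$. If $P_Kw\ne0$,
\begin{equation}\label{upd}
B_{K\cap w^\perp}(x)=B-\frac{Bww^TB}{w^TBw}.
\end{equation}

We rely on the following results.

\smallskip\noindent
{\bf (K1)} \cite[Section 2]{FJ}. Let $Z$ be $k\times k'$ with i.i.d.\ $N(0,1/k')$ entries, where $k\asymp k'$. Let $T$ be deterministic and symmetric, with bounded eigenvalues $t_i$ and $\max t_i>0$. Suppose the convex function
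\[
z(t)=t+\frac1{k'}\sum_i\frac{t\,t_i}{t-t_i},\qquad t>\max t_i,
\]
has a minimizer $t_*\asymp1$ with $t_*-\max t_i\ge c$ and $z''(t_*)\asymp1$. Then
\[
k'^{2/3}\big(t_*^4z''(t_*)/2\big)^{-1/3}\big(\lambda_{\max}(Z^TTZ)-z(t_*)\big)\Rightarrow F_1 .
\]

\noindent
{\bf (K2)} \cite[Section 2]{Y}. If in addition $T\ge0$ and a positive fraction of the $t_i$ exceed $c$, the same holds when $\sqrt{k'}Z$ has i.i.d.\ standardized entries in $\T_4$.

\smallskip\noindent
{\bf (K3)} \cite{HPZ}. For Gaussian entries, (\ref{tw}) holds with $a_p=\mu_p$.

\smallskip
Since (K1) and (K2) hold along every admissible sequence of matrices $T$, they hold uniformly. They may therefore be applied conditionally.

\subsection{Three key lemmas}

Call a random vector of dimension $\asymp N$ \emph{regular} if its coordinates are independent, their squares are uniformly integrable, and their variances tend to one uniformly.

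\begin{lem}\label{quad}
Let $w$ be regular.
\begin{itemize}
\item[(a)] If $P$ is a projection of rank at least $c_0N$, then $\Pp(|Pw|^2<c_0N/16)\le e^{-cN}$.
\item[(b)] Let $w$ be centered with unit variances. Over all $\rho\ge0$ with $\tr\rho\le1$, the variables $w^T\rho w$ are uniformly integrable. Moreover $w^T\rho w-\tr\rho\to0$ in probability, uniformly as $\|\rho\|\to0$.
\item[(c)] Let $w$ be centered with $\E w_l^2\min(1,w_l^2/N)\le C\delta_N$. Let $\|M\|\le C$, $|b|\le C$, and $d=(w^TMw-\E w^TMw)/N$. Then
\[
\E\min(d^2,|d|)\le C\delta_N,\qquad \E\min\big(1,(b^Tw)^2/N\big)^2\le C\delta_N/N .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Take $L$ large. Outside an event of probability $e^{-cN}$, at most $c_0N/2$ coordinates exceed $L$ in modulus. Condition on their positions and values. The other coordinates are bounded and have variance at least $1/2$, so $\E|Pw|^2\ge c_0N/4$. Apply Talagrand's inequality to $|Pw|$.

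(b) Write $w=w'+w''$, where both parts are centered, $w'$ has bounded coordinates, and those of $w''$ have variance at most $\eps$. Then $\E w''^T\rho w''\le\eps$ and $\Var(w'^T\rho w')\le C_\eps\|\rho\|$.

(c) The off-diagonal part of $d$ has variance $O(1/N)$. In the diagonal part, split $w_l^2$ at the level $N$ and center the pieces. The lower piece contributes variance $O(\delta_N)$, and the upper piece has $L^1$ norm $O(\delta_N)$. For the second bound, split $w_l$ at $\sqrt N$ and center. The two pieces of $b^Tw$ have fourth moment $O(N\delta_N)$ and variance $O(\delta_N)$, respectively.
\end{proof}

Note that $|P_Kw|\ge|P_{K\cap e_a^\perp\cap e_b^\perp}w|$. So (a) holds simultaneously for all values of any two prescribed coordinates.

\begin{lem}\label{bar}
Assume Conditions \ref{c1} and \ref{c2}, and fix $\eps>0$. Each of the following holds with probability at least $1-e^{-cN}$, where $c=c(\eps)>0$.
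\begin{itemize}
\item[(a)] For a given deterministic $A$ with $0\le A\le2$,
\[
\theta(\ker W)\le\inf_{\omega>\|A\|}\big[\omega-p/\tr(\omega-A)^{-1}\big]+\eps .
\]
\item[(b)] If $d_1<1$, then $\lambda_{\min}(YY^T)\ge(\sqrt m-\sqrt p)^2-\eps N$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $S(\omega)=\tr B_K(\omega)$ and $\Theta(K,j)=\inf_{\omega>\theta(K)}[\omega-j/S(\omega)]\le\theta(K)$. Start from $K=\R^N$ and $j=p+\lceil\eps N\rceil$. Add the rows $w$ of $W$ one at a time, lowering $j$ by one at each step. For small $\eps$ we have $\dim K-j\ge cN$ throughout.

If the infimum is approached at $\omega=\theta(K)$, then $\Theta$ cannot increase in the next step. Otherwise it is attained at a point where $j\tr B^2=S^2$. Since $S\ge\dim K/\omega$, this $\omega$ is bounded and $S\ge cN$. Evaluate the new infimum at the same $\omega$, using (\ref{upd}) and $(S-h)^{-1}\ge S^{-1}+hS^{-2}$. This gives
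\[
\Theta(K\cap w^\perp,j-1)-\Theta(K,j)\le\frac{1-(1-1/j)T}S,\qquad T=\frac{w^TB^2w/\tr B^2}{w^TBw/S},
\]
with $T=0$ if $P_Kw=0$. Now $\|B\|/S\le j^{-1/2}\to0$. By Lemma \ref{quad}(b), the conditional mean of $\min(T,L)$ is at least $1-\eps$ for large $L$. By Azuma's inequality, $\Theta$ increases in total by at most $C\eps$, with probability $1-e^{-cN}$. At the end $\theta(K)\le\Theta+j/S\le\Theta+C\eps$.

(b) Add the columns $w$ of $Y$ one at a time to $M=\sum ww^T$. Use
\[
\Theta(M,j)=\sup_{\omega<\lambda_{\min}(M)}\Big[\omega+\frac j{1+S}\Big],\qquad S=\tr B,\quad B=(M-\omega)^{-1},
\]
starting from $j=m+\lceil\eps N\rceil$. In the boundary case $\Theta$ cannot decrease. At an interior maximizer $j\tr B^2=(1+S)^2$. The same computation shows that $\Theta$ then decreases by at most $(1-(1-1/j)T)/(1+S)$, where
\[
T=\frac{w^TB^2w}{\tr B^2}\cdot\frac{1+S}{1+w^TBw}.
\]
Hence the total decrease is at most $C\eps N$, with probability $1-e^{-cN}$. Finally, $\Theta(0,m)=\sup_{S>0}[m/(1+S)-p/S]=(\sqrt m-\sqrt p)^2$, and at the end $\lambda_{\min}\ge\Theta-\lceil\eps N\rceil$.
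\end{proof}

The third lemma is the source of the factors $V_\chi$.

\begin{lem}\label{first}
Let $w$ have independent coordinates, divided into one or two blocks $I$ of size $\asymp N$. In block $I$, let them have the law of $\chi_I\in\{\xi,\zeta\}$, and assume $\chi_I\in\T_{8/3}$. Let $B$ be independent of $w$, with $0\le B\le C$. Let $\iota\in\{0,1\}$. If $\iota=0$, assume $B\ge cP$ for a projection $P$ of rank at least $cN$. Suppose that for $l\in I$,
\begin{equation}\label{var}
\E B_{ll}=b_I\asymp1,\qquad \Var B_{ll}\le C\delta_N,\qquad\Var\tr_IB\le CN\delta_N .
\end{equation}
Put $Q=\iota N+w^TBw$ and $s=\E Q$. Let $Q_+=\max(Q,c_2N)$, with $c_2>0$ small. Then $s\E Q_+^{-1}=1+O(\delta_N)$, and
\[
\E\frac{w^TP_IBw}{Q_+}=|I|\,b_I\,V_{\chi_I}(b_I/s)\,\E Q_+^{-1}+o(N^{-2/3}).
\]
\end{lem}

\begin{proof}
First fix $B$, and let $s_B=\iota N+\tr B$. Lemma \ref{quad}(c) and Taylor's formula give $s_B\E Q_+^{-1}=1+O(\delta_N)$.

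Fix $l\in I$. Write $y=w_l$, $b=B_{ll}$ and $L=\sum_{k\ne l}B_{lk}w_k$. Then $Q=Q_l+2yL+y^2b$, where $Q_l$ and $L$ do not involve $y$, and $\E L^2\le C$. Outside an event of probability $e^{-cN}$ that does not involve $y$, we have $Q\ge c_2N$ for all $y$. That event is negligible, because $|y(Bw)_l|/Q_+\le C|y|$. With $Q^0=Q_l+y^2b$ and $\vartheta=(Q_l-y^2b)/Q^0\in[-1,1]$,
\[
\frac{y(Bw)_l}{Q}=\frac{y^2b}{Q^0}+\frac{yL}{Q_l}-\frac{2\vartheta y^2L^2}{QQ^0}+yL\Big(\frac\vartheta{Q^0}-\frac1{Q_l}\Big).
\]
The second term has mean zero, and the third has mean $O(N^{-2})$. The mean of the fourth is at most
\[
CN^{-1}\E|y|\min(1,y^2/N)\le CN^{-3/2}\delta_N^{1/2}=o(N^{-5/3}).
\]

The mean of the first term over $y$ is $b/Q_l-bG(Q_l)$, where $G(t)=(1-V_{\chi_I}(b/t))/t$. For $t\ge c_2N$ and $k\le2$ we have $|G^{(k)}(t)|\le C\delta_NN^{-1-k}$. So Lemma \ref{quad}(c) gives $\E G(Q_l)=G(s_B)+O(\delta_N^2/N)$. Also $\E Q_l^{-1}=\E Q_+^{-1}+O(N^{-2})$. Thus, given $B$,
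\[
\E\frac{y(Bw)_l}{Q_+}=b\,V_{\chi_I}(b/s_B)\,\E Q_+^{-1}+o(N^{-5/3}).
\]

Now sum over $l$ and average over $B$. By (\ref{var}), we may replace $s_B$ by $s$. Expand $bV_{\chi_I}(b/s)$ to first order at $b_I$. With $t=\chi_I^2/s$, the remainder has modulus
\[
\E\frac{\chi_I^2\,t\,(b-b_I)^2}{(1+bt)(1+b_It)^2}\le C\delta_N(b-b_I)^2 .
\]
The remainders therefore contribute $O(\delta_N^2)$. The linear terms contribute $O(N^{-1}\E|\tr_IB-|I|b_I|)$. Both are $o(N^{-2/3})$.
\end{proof}

We record two elementary facts about minima.

\smallskip\noindent
{\bf (M1)} Let $g$ and $\bar g$ be convex. Suppose that in a fixed neighborhood of $t_0$ their second derivatives are $\asymp1$ and their third derivatives are bounded. Suppose $\bar g'(t_0)=0$, and $g-\bar g=o_P(N^{-2/3})$ at the three points $t_0$ and $t_0\pm N^{-1/3}$. A central difference gives $g'(t_0)=o_P(N^{-1/3})$. Hence $\min g=\min\bar g+o_P(N^{-2/3})$.

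\smallskip\noindent
{\bf (M2)} For $\chi\in\T_{8/3}$ and $t\asymp1$, the derivative of $V_\chi(t/p)$ in $t$ is $O(\delta_N)$. So when $\Lambda$ is multiplied or divided by such factors, its minimum near $u_p$ equals its value at $u_p$, up to $O(\delta_N^2)=o(N^{-2/3})$.

\subsection{Proof of sufficiency in Part (i)}\label{s43}

Let $d_1<1$ and $\xi\in\T_4$. Put $M=YY^T/N$ and
\[
g(t)=\frac1N\Big(\frac nt+\tr(M-t)^{-1}\Big),\qquad 0<t<\lambda_{\min}(M).
\]
By the Marchenko--Pastur theorem and Lemma \ref{bar}(b), $g$ converges in probability, with its derivatives, at every point between zero and the lower Marchenko--Pastur edge. The limit is strictly convex and does not depend on the law of $\zeta$. Its derivative tends to $-\infty$ and $+\infty$ at the two ends, so it has an interior minimizer $t_\infty$.

Fix a small closed interval $J$ around $t_\infty$, and put $\hat\mu=\min_Jg$. Apply (K2) given $Y$, with $T=M^{-1}$, for which $z(1/t)=Ng(t)/n$. The limiting scale does not depend on $\xi$ or $\zeta$, so (K3) identifies it. We obtain
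\begin{equation}\label{condTW}
\Pp\big((\lambda_1-\hat\mu)/\sigma_p\le s\mid Y\big)\to F_1(s)\quad\text{in probability}.
\end{equation}
So far only $\E\zeta^2=1$ has been used.

Now let $\zeta\in\T_{8/3}$. For $t\in J$ put $B=(M-t)^{-1}$, and set $B=0$ if $\lambda_{\min}(M)<\max J+c$. For small $c$ this exception has exponentially small probability. Let $B^-$ be the same matrix with one column $w$ of $Y$ removed, and let $Q=N+w^TB^-w$. Off the exceptional events, $B^--B=B^-ww^TB^-/Q$.

By Lemma \ref{quad}(c), the $(l,l)$ entry of this difference has second moment $O(\delta_N/N)$. Its trace is bounded, and has conditional variance $O(\delta_N)$ given $B^-$. The Efron--Stein inequality gives (\ref{var}) for $B$, and likewise for $B^-$.

Let $S=\E\tr B$ and $v=1-N\E Q^{-1}$, and define $u$ by $nu+mv=p$. The identity $\tr(M-t)B=p$ and Lemma \ref{first} give, uniformly on $J$,
\[
tS=mv-p+o(1)=-nu+o(1),\qquad v=(1-v)\frac SN\,V_\zeta(v/p)+o(N^{-2/3}).
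\]
Therefore
\[
\bar g(t):=\frac{n/t+S}N=\frac{\Lambda(u)}{V_\zeta(v/p)}+o(N^{-2/3}).
\]
Here $u$ is continuous in $t$. It converges uniformly to a negative function with nonzero derivative, because $v=S/(N+S)+o(1)$. By (\ref{Lam}), the value of this function at $t_\infty$ is $\lim u_p$. So (M2) gives $\min_J\bar g=\mu_p^*+o(N^{-2/3})$.

By (\ref{var}), $g-\bar g=o_P(N^{-2/3})$ at each deterministic point. Then (M1) gives $\hat\mu=\mu_p^*+o_P(N^{-2/3})$. Together with (\ref{condTW}), this proves (\ref{tw}) with $a_p=\mu_p^*$. \qed

\section{Proof of Part (ii) of Theorem \ref{main}: Gaussian rows}

In this section and the next, $d_1>1$.

\subsection{Reduction to a compression}

By Lemma \ref{quad}(a), $W$ has rank $p$ with probability tending to one. Suppose so, and let $K=\ker W$. Let $\lambda>0$ and $\theta=\lambda/(1+\lambda)$. If $(\lambda YY^T-XX^T)y=0$ with $y\ne0$, then $z=(X^Ty,-\lambda Y^Ty)$ is a nonzero vector of $K$ with $(\theta-\Pi)z=\theta W^Ty\perp K$. Conversely, every eigenvector of $\Pi_K$ with eigenvalue $\theta\in(0,1)$ has this form. Hence
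\begin{equation}\label{theta}
\theta(\ker W)=\lambda_1/(1+\lambda_1)\qquad\text{whenever }0<\theta(\ker W)<1 .
\end{equation}

Put $S_0(\omega)=n/\omega+m/(\omega-1)$ for $\omega>1$. The function $x(\omega)=\omega-p/S_0(\omega)$ is convex. With $u=p/(\omega S_0)$ and $v=p/((\omega-1)S_0)$, we have $nu+mv=p$ and $x/(1-x)=\Lambda(u)$. As $\omega$ runs over $(1,\infty)$, $u$ increases from $0$ to $p/N$. So $x$ has a nondegenerate minimum equal to $\mu_p/(1+\mu_p)$. We denote the limits of the minimizer and of the minimum by $\omega_*>1$ and $\theta_+\in(0,1)$. Put $\ell_p=\sigma_p/(1+\mu_p)^2$.

We need two deterministic facts, valid for $0\le A\le1$. First, let $z$ be a unit top eigenvector of $A_K$. Using its projection onto $K\cap w^\perp$ as a test vector gives
\begin{equation}\label{drop}
0\le\theta(K)-\theta(K\cap w^\perp)\le2(w^Tz)^2/|P_Kw|^2 .
\end{equation}

Second, let $K$ be cut out of $K_0$ by linearly independent constraints $w_1,\dots,w_j$. Let $K_i$ be obtained by omitting $w_i$. For $x>\max_i\theta(K_i)$,
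\begin{equation}\label{cav}
P_{K_0}(x-A)B_K=P_{K_0}-\sum_iP_{K_0}w_ib_i^T,\qquad b_i=\frac{B_{K_i}w_i}{w_i^TB_{K_i}w_i}.
\end{equation}
Indeed, the range of $P_{K_0}((x-A)B_K-I)$ is orthogonal to $K$, so it lies in the span of the $P_{K_0}w_i$. The coefficients are found by pairing with $b_i$, since $w_k^Tb_i=\delta_{ik}$ and $(x-A)b_i\perp K$.

\subsection{A few fixed rows and many Gaussian rows}

\begin{lem}\label{gauss}
Let $K_0\subset\R^N$ be deterministic, of codimension $h=o(N)$. Let $K$ be cut out of $K_0$ by $j=p-h$ independent standard Gaussian rows. Put
\[
g_0(\omega)=\omega-j/\tr B_{K_0}(\omega),\qquad\Theta=\min_{\omega>1}g_0(\omega).
\]
\begin{itemize}
\item[(a)] We have $(\theta(K)-\Theta)/\ell_p\Rightarrow F_1$.
\item[(b)] Fix $\eps>0$. For each unit vector $b$ and each $x\le1-c$, the following holds with overwhelming probability: if $x\ge\theta(K)+N^{-0.9}$, then $b^TB_K(x)b\le N^\eps$.
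\end{itemize}
\end{lem}

\begin{proof}
(a) The function $g_0$ is convex, by the Cauchy--Schwarz inequality. By interlacing, it converges with its derivatives to the limit of $x(\omega)$.

The space $K$ is a uniformly random $r$-dimensional subspace of $K_0$. So we may realize it as the column span of a Gaussian matrix $Z$ of size $(N-h)\times r$. Then $\theta(K)\le x$ if and only if $\lambda_{\max}(Z^TTZ)\le0$, where $T=\Pi_{K_0}-x$. The function in (K1) is
\[
z(t)=\frac{t\,\tr B_{K_0}(x+t)}r\,\big(g_0(x+t)-x\big).
\]
For $x=\Theta+s\ell_p$, its minimizer tends to $\omega_*-\theta_+$. The hypotheses of (K1) hold because $\omega_*>1$. The minimum is $-(C+o(1))s\ell_p$ with $C>0$. Both $C$ and the limiting scale in (K1) are independent of $K_0$. So the probability tends to $F_1(C's)$, with $C'$ independent of $K_0$. Taking $K_0=\R^N$ in (K3) shows that $C'=1$.

(b) All bounds below hold with overwhelming probability. First let $A$ be any operator on $K_0$ with $0\le A\le1$, whose eigenspace $U$ for the eigenvalue $1$ has dimension at least $cN$. Suppose $x\ge\theta(K)+N^{-0.9}/2$. By (\ref{drop}), $x\ge\theta(K_i)+N^{-0.9}/4$ for every $i$. Then $\|B_{K_i}\|\le4N^{0.9}$, while $\tr B_{K_i}\ge r$. Gaussian concentration gives
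\[
|w_i^TP_Ub_i|^2\le\frac{w_i^TP_UB_{K_i}P_Uw_i}{w_i^TB_{K_i}w_i}\le3 .
\]
Taking the trace of (\ref{cav}) against $P_U$ gives $(1-x)\tr P_UB_K\le CN$. The model is invariant under rotations of $U$. Hence $e^TB_Ke\le N^{\eps/2}$ for each fixed unit vector $e\in U$.

Now let $e$ be a unit eigenvector of $\Pi_{K_0}$, with eigenvalue $a$. Put $A=\Pi_{K_0}+(1-a)ee^T$. Its eigenspace $U$ contains $e$ and has dimension at least $m-h$. By rotation invariance, a unit top eigenvector $z$ of $A_K$ satisfies $(e^Tz)^2\le N^{-0.95}$. So passing from $\Pi_{K_0}$ to $A$ raises $\theta(K)$ by at most $N^{-0.95}$. It also increases the resolvent. By the previous paragraph, $e^TB_Ke\le N^{\eps/2}$ for the original operator as well.

Finally, fix an eigenbasis $(f_k)$ of $\Pi_{K_0}$. The model is invariant under changes of sign of these vectors. The Khintchine--Kahane inequality gives $b^TB_Kb\le N^{\eps/2}\sum_k(b^Tf_k)^2f_k^TB_Kf_k\le N^\eps$.
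\end{proof}

\section{Proof of Part (ii) of Theorem \ref{main}: general distributions}

Set $\tau=N^{0.39}$. Call a regular vector $w\in\R^N$ \emph{light} if
\[
|w_l|\le C\tau,\qquad|\E w_l|\le CN^{-0.65},\qquad\E|w_l|^3\le CN^{0.13},\qquad\E w_l^6\le CN^{1.3}.
\]
Two light vectors \emph{match} if, in each coordinate, their variances differ by $O(1/N)$ and their fourth central moments differ by $O(1)$. When a light vector is built from Gaussian variables, we condition these to lie in $[-\tau,\tau]$. This changes laws and moments by $O(e^{-\sqrt N})$, which we ignore.

\subsection{Replacing one row}

\begin{lem}\label{row}
Let $w$ and $w'$ be matching light vectors. Let $\cB$ be a set of unit vectors containing $e_1,\dots,e_N$ and the directions of $\E w$ and $\E w'$, when these are nonzero. Let $P$ be a projection of rank at least $r$, and let $c_1>0$ be small. Let $f$ be even, with $|f(y)|\le C(1+|y|)$. Suppose $f$ is smooth on $\{|Py|^2>c_1N\}$ and satisfies there
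\begin{equation}\label{der}
|\partial_{b_1}\cdots\partial_{b_k}f(y)|\le LN^{-k/2}\Big(\frac{y^TMy}N+\sum_ib_i^TMb_i\Big),\qquad 2\le k\le6,\quad b_i\in\cB .
\end{equation}
Here $M\ge0$, $L\ge1$, and $b^TMb\le L$ for all $b\in\cB$. Then
\[
|\E f(w)-\E f(w')|\le CL^2N^{-1.02}\big(N^{-2/3}\tr M+1\big).
\]
\end{lem}

\begin{proof}
Write $w=\kappa+z$ with $\kappa=\E w$, so that $|\kappa|\le CN^{-0.15}$. Each Taylor expansion below varies at most two coordinates of $z$, by $O(\tau)$, and a multiple $t\kappa$ with $|t|\le1$. By Lemma \ref{quad}(a), the whole range of the expansion lies in the smooth region, except on an event of probability $e^{-cN}$. Over this range, the supremum of $y^TMy/N$ has expectation at most $C\tr M/N$, plus $CM_{ll}$ for each varied coordinate $l$.

We first symmetrize. For $s\in\{\pm1\}^{N+1}$, let $F(s)=\E f(s_0\kappa+\sum_ls_lz_le_l)$. Let $\mathsf S_l$ denote averaging over $s_l$, and put $\mathsf O_l=I-\mathsf S_l$. Since $F$ is even, its Fourier expansion contains only sets of even size. Group the nonempty sets by their two smallest elements $a<b$. This gives
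\[
F-\prod_l\mathsf S_lF=\sum_{a<b}\Big(\prod_{l<b,\ l\ne a}\mathsf S_l\Big)\mathsf O_a\mathsf O_bF .
\]
For $l\ge1$, the functional $g\mapsto\E[g(z_l)-g(-z_l)]$ vanishes on quadratic polynomials. So it is bounded by $CN^{0.13}\sup|g'''|$. The operator $\mathsf O_0$ costs $|\kappa|$ times one derivative in the direction of $\kappa$. By (\ref{der}), the pairs with $a\ge1$ and those with $a=0$ contribute at most
\[
CLN^{0.26-2}\tr M\qquad\text{and}\qquad CLN^{-0.02}\big(N^{-2}\tr M+L/N\big),
\]
respectively. After averaging over $s_0$, we may delete $\kappa$ at a cost of $CL|\kappa|^2N^{-1}(\tr M/N+L)$.

Do the same for $w'$. We are left with two vectors whose coordinates are independent and symmetric. Replace the coordinates one at a time, expanding to fifth order with a sixth-order remainder. The total error is at most
\[
CL\big(N^{-1}\cdot N^{-1}+N^{-2}+N^{1.3}\cdot N^{-3}\big)\tr M .
\]
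All these errors are within the stated bound.
\end{proof}

\subsection{Comparison of the top eigenvalues}

Let $\mathcal W$ and $\mathcal W'$ be $p\times N$ matrices that share some deterministic rows. Suppose their other rows are independent light vectors, matching in pairs. Let $K$ and $K'$ be the kernels. Let $\cB$ consist of the coordinate vectors and the directions of the nonzero means of the light rows, so $|\cB|\le3N$.

Fix $\eps=10^{-3}$ and $\nu=4000$. For $x>\theta(K)$ and $B=B_K(x)$, define
\[
\Phi_1=N^{-5/3-3\eps}\tr B^2,\qquad\Phi_2=\sum_{b\in\cB}\big(N^{-\eps}b^TBb\big)^\nu .
\]
Both decrease in $x$. Let $\psi:[0,\infty)^2\to[0,1]$ be a fixed smooth function vanishing outside $[0,3]^2$. Put $f_K(x)=\psi(\Phi_1,\Phi_2)$ for $x>\theta(K)$, and $f_K(x)=0$ otherwise.

\begin{lem}\label{comp}
For every interval $J\subset(0,2]$ of length $O(N^{-2/3})$,
\[
\int_J\E\big(f_K(x)-f_{K'}(x)\big)\,dx=O(N^{-2/3-0.01}).
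\]
\end{lem}

\begin{proof}
Replace the light rows one at a time. Condition on all rows except the one being replaced, and let $K_0$ be their kernel. Write $B,\Phi_1,\Phi_2$ for the quantities of $K_0$. Write $\Phi_i(y)$ for those of $K_0\cap y^\perp$. Let $x_0\in(\theta(K_0),2)$ be the point where $\max(\Phi_1,\Phi_2)=4$. For $x\ge x_0$ define
\[
M=N^{-5/3-3\eps}B^3+\sum_{b\in\cB}N^{-\nu\eps}(b^TBb)^{\nu-1}Bbb^TB .
\]
The bounds $\Phi_1,\Phi_2\le4$ imply
\[
\|B\|\le N^{0.84},\qquad b^TBb\le2N^\eps\ \ (b\in\cB),\qquad M\le8B .
\]
They also give $\tr M\le-\partial_x(\Phi_1+\Phi_2)\le C\|B\|$. In particular,
\begin{equation}\label{int}
\int_{x_0}^\infty\tr M\,dx\le8 .
\end{equation}

Let $Q=y^TBy$. By (\ref{upd}),
\begin{align*}
\Phi_1-\Phi_1(y)&=N^{-5/3-3\eps}\Big[\frac{2y^TB^3y}Q-\Big(\frac{y^TB^2y}Q\Big)^2\Big],\\
\Phi_2-\Phi_2(y)&=\sum_b\big(N^{-\eps}b^TBb\big)^\nu\Big[1-\Big(1-\frac{(b^TBy)^2}{Q\,b^TBb}\Big)^\nu\Big].
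\end{align*}
By the Cauchy--Schwarz inequality, both differences are at most $Cy^TMy/Q$.

Suppose $|P_{K_0}y|^2>c_1N$, so that $Q\ge cN$. Consider complex vectors $\tilde y=y+\sum_iz_ib_i$ with $|z_i|\le cN^{(1-\eps)/2}$. For these, $|\tilde y^TB\tilde y|\ge Q/2$ and $\tilde y^*B\tilde y\le2Q$. So the two differences are analytic in the $z_i$ and bounded by
\[
C\,\frac{\tilde y^*M\tilde y}Q\le C\min\Big(1,\ \frac{y^TMy}N+\sum_ib_i^TMb_i\Big).
\]
Cauchy's estimates and the chain rule show that $y\mapsto f_{K_0\cap y^\perp}(x)$ satisfies (\ref{der}) with $L=CN^{3\eps}$. Apply Lemma \ref{row} and integrate using (\ref{int}). The range $x\ge x_0$ contributes $O(N^{6\eps-1.02-2/3})$ for this row.

It remains to treat $x<x_0$. Take $M$ at the point $x_0$. For a light $w$, symmetrization and the inequalities of Khintchine--Kahane and Rosenthal give
\[
\E(w^TMw)^k\le C_k\big(\tr M+\tau^2\max_lM_{ll}\big)^k\le C_kN^{0.84k}.
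\]
So, with overwhelming probability, $w^TMw/Q=o(1)$ and $\max_i\Phi_i(w)>3$ at $x_0$. By monotonicity, $f_{K_0\cap w^\perp}(x)=0$ for all $x<x_0$ on this event. The same holds for $w'$. Summing over the rows completes the proof.
\end{proof}

The lemma remains true if the shared rows and their positions are random, since we may condition on them.

\begin{lem}\label{transfer}
In this setting, suppose $(\theta(K')-x_p)/\ell_p\Rightarrow F_1$ for a deterministic sequence $x_p\to\theta_+$. Suppose also that $K'$ satisfies the conclusion of Lemma \ref{gauss}(b). Then $(\theta(K)-x_p)/\ell_p\Rightarrow F_1$.
\end{lem}

\begin{proof}
Put $x(s)=x_p+s\ell_p$ and $\eta=N^{-2/3-\eps}$. Since $\tr B^2\le\|B\|\tr B$,
\begin{equation}\label{12}
x\ge\theta(K)+\eta\ \text{ and }\ \Phi_2\le4\quad\Longrightarrow\quad\Phi_1\le2N^{-\eps}.
\end{equation}
For $K'$ and each $x$ near $\theta_+$, Lemma \ref{gauss}(b) shows that with overwhelming probability,
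\begin{equation}\label{ref}
x\ge\theta(K')+N^{-0.9}\quad\Longrightarrow\quad\Phi_2<1/2 .
\end{equation}

Let $\psi_1$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take $\psi(\Phi_1,\Phi_2)=\psi_1(\Phi_1)\psi_1(\Phi_2)$. By (\ref{12}) and (\ref{ref}), $\E f_{K'}(x(s))\to F_1(s)$. As $f_K$ is monotone in $x$, Lemma \ref{comp} gives $\E f_K(x(s))\to F_1(s)$. Since $f_K(x)\le1\{\theta(K)<x\}$, it suffices to prove that the event
\[
\Omega=\{\theta(K)+\eta\le x(s),\ f_K(x(s))<1\}
\]
has probability tending to zero.

Fix $s'>s$. The event $f_K(x(s'))=0$ has probability at most $1-F_1(s')+o(1)$. Let $\Omega'$ be $\Omega$ with this event removed. On $\Omega'$ we have $\Phi_2>1$ at $x(s)$, by (\ref{12}), and $\Phi_2<2$ at $x(s')$. So $\Phi_2\in[1,2]$ at some $x^*\in[x(s),x(s')]$. Beyond $x(s)$ we have $|\partial_x\log\Phi_2|\le\nu/\eta$. Hence $\Phi_2\in[0.6,2]$ and $\Phi_1\le1$ on all of $[x^*,x^*+\eta/(2\nu)]$.

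Now apply Lemma \ref{comp} on $J=[x(s),x(s'+1)]$ with $\psi=\psi_1(\Phi_1)\psi_2(\Phi_2)$. Here $\psi_2$ equals $1$ on $[0.6,2]$ and vanishes outside $[1/2,3]$. The bound $\Phi_1\le2$ forces $x-\theta(K')\ge N^{-0.9}$. So by (\ref{ref}), the new $f_{K'}(x)$ vanishes with overwhelming probability. It follows that
\[
\Pp(\Omega')\,\eta/(2\nu)\le CN^{-2/3-0.01}.
\]
Thus $\Pp(\Omega')\to0$. Finally let $s'\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonid}]
With probability tending to one, no entry exceeds $\tau$ in modulus. Conditioned on this, the entries have mean $O(\tau^{-5})$ and variance $1+O(\tau^{-4})$. So the rows are light and match standard Gaussian rows. Apply Lemma \ref{gauss} with $h=0$, then Lemma \ref{transfer} and (\ref{theta}).
\end{proof}

\subsection{The reference model}

Assume $\xi,\zeta\in\T_{8/3}$. Let $\chi$ be either of them, conditioned on having modulus at most $\tau$. It satisfies the moment bounds of a light coordinate. Its variance is $1+O(N^{-0.26})$, and its fourth central moment is $m_4=O(N^{0.52})$.

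We match it by $\gamma g+\tau\epsilon$. Here $g$ is standard Gaussian, and $\epsilon\in\{0,\pm1\}$ is independent and symmetric with
\[
\Pp(\epsilon\ne0)=m_4/\tau^4=O(N^{-1.04}).
\]
The constant $\gamma=1+O(N^{-0.26})$ is chosen so that the variances agree. The new variable satisfies the same moment bounds, and its fourth moment is $m_4+O(1)$.

Let $\gamma_\xi$ and $\gamma_\zeta$ be the two constants so obtained. From now on we divide the first $n$ columns by $\gamma_\xi$ and the last $m$ by $\gamma_\zeta$. This multiplies $\lambda_1$ by $\gamma_\zeta^2/\gamma_\xi^2$.

The law of a row is $\mathsf P=(1-q_0)\mathsf P_1+q_0\mathsf P_2$. Here $\mathsf P_1$ is the law conditioned on no original entry exceeding $\tau$, and $q_0=O(N^{-0.04})$. Let $\mathsf P_1'$ be the matching law just constructed. The reference model has i.i.d.\ rows of law
\[
\mathsf P'=(1-q_0)\mathsf P_1'+q_0\mathsf P_2 .
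\]
Let $K'$ be its kernel. Let $\mathsf G$ be the standard Gaussian law on $\R^N$. Then $\mathsf P'\ge(1-O(N^{-0.04}))\mathsf G$. So we can write
\[
\mathsf P'=(1-q)\mathsf G+q\mathsf H,\qquad q=N^{-1/30},
\]
for a probability law $\mathsf H$ with $q\mathsf H\le\mathsf P+\mathsf P_1'$.

Let $h$ be the number of rows drawn from $\mathsf H$, and let $K_0$ be their kernel. With probability tending to one, these rows are linearly independent and $|h/q-p|\le N^{0.55}$. Given these rows, Lemma \ref{gauss} applies to $K'$. In view of Lemma \ref{transfer} and (\ref{theta}), sufficiency in Part (ii) follows from the next lemma.

\begin{lem}\label{edge}
The quantity $\Theta$ of Lemma \ref{gauss} satisfies
\[
\frac\Theta{1-\Theta}=\frac{\gamma_\zeta^2}{\gamma_\xi^2}\,\mu_p^*+o_P(N^{-2/3}).
\]
\end{lem}

\begin{proof}
Condition on a value of $h$ with $|h/q-p|\le N^{0.55}$. Let $\omega$ range over a small fixed interval around $\omega_*$. Put $B=B_{K_0}(\omega)$, so that $cP_{K_0}\le B\le C$. Let $B^-$ be the same matrix with one row removed.

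We have $h\mathsf H\le CN(\mathsf P+\mathsf P_1')$. Lemma \ref{quad}(c) applies to both $\mathsf P$ and $\mathsf P_1'$. Their coordinates have variance $1+O(N^{-0.26})$, and $N^{-0.52}\le\delta_N$. As in Section \ref{s43}, (\ref{upd}) and the Efron--Stein inequality give (\ref{var}) for $B$ and $B^-$. The two blocks are the first $n$ and the last $m$ coordinates. Let $S_X$ and $S_Y$ be the expected block traces of $B$, and put $S=S_X+S_Y$. Those of $B^-$ differ from them by $O(1)$.

Define
\[
a(w)=\frac{w^T(I-\Pi)B^-w}{\max(w^TB^-w,\,c_2N)} .
\]
Write $\E_{\mathsf P}a$, and so on, for its mean over $B^-$ and an independent $w$ of the indicated law. We have $|a|\le C|w|$, and the truncation is active only with exponentially small probability. Apply (\ref{cav}) to the $h$ rows in $\R^N$ and take block traces:
\begin{equation}\label{blk}
\omega S_X=n-h\E_{\mathsf H}a+o(1),\qquad(\omega-1)S_Y=m-h(1-\E_{\mathsf H}a)+o(1).
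\end{equation}

Put $f=\E_{\mathsf P}a$. For small $c_2$, the function $a$ satisfies (\ref{der}) with $M=I$ and $L=C$. So Lemma \ref{row} gives $\E_{\mathsf P'}a=f+O(N^{-0.68})$. A second-order Taylor expansion and (\ref{var}) give $\E_{\mathsf G}a=S_X/S+o(N^{-2/3})$.

Set $u=pf/n$ and $v=p(1-f)/m$. Apply Lemma \ref{first} with $\iota=0$ to both blocks, absorbing $\gamma_\xi$ and $\gamma_\zeta$ into the matrix. It gives
\begin{equation}\label{ratio}
\frac{nu}{mv}=\frac f{1-f}=\frac{\gamma_\xi^{-2}S_XV_\xi(u/p)}{\gamma_\zeta^{-2}S_YV_\zeta(v/p)}+o(N^{-2/3}).
\end{equation}
In particular $f-\E_{\mathsf G}a=O(N^{-0.26})$. Since $0.55-0.26<1/3$,
\[
h\E_{\mathsf H}a=h\E_{\mathsf G}a+\frac hq\big(\E_{\mathsf P'}a-\E_{\mathsf G}a\big)=pf-(p-h)\frac{S_X}S+o(N^{1/3}).
\]

With $\bar g(\omega)=\omega-(p-h)/S$, equations (\ref{blk}) become
\[
\bar g\,S_X=n(1-u)+o(N^{1/3}),\qquad(1-\bar g)S_Y=m(v-1)+o(N^{1/3}).
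\]
Divide the first by the second and use (\ref{ratio}). Uniformly in $\omega$,
\[
\frac{\bar g}{1-\bar g}=\frac{\gamma_\zeta^2}{\gamma_\xi^2}\,\Lambda(u)\,\frac{V_\xi(u/p)}{V_\zeta(v/p)}+o(N^{-2/3}).
\]
The function $u$ is continuous in $\omega$ and equals $p/(\omega S_0(\omega))+o(1)$. So its range contains a fixed neighborhood of $u_p$, and (M2) evaluates the minimum. By (\ref{var}), $g_0-\bar g=o_P(N^{-2/3})$ at each deterministic point. Now (M1) completes the proof.
\end{proof}

\section{Necessity of the tail conditions}

\subsection{A change of measure}

Let $w_1,\dots,w_k$, with $k\asymp N$, be i.i.d.\ vectors of law $\mathsf P$ with independent coordinates. Suppose that a block $I$ of $\asymp N$ coordinates has the law of a standardized variable $\chi\notin\T_{8/3}$. Summing over dyadic intervals shows that, along some sequence $t\to\infty$,
\[
\pi:=\Pp(t<|\chi|\le2t)\ge ct^{-8/3}.
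\]
Fix $\kappa\in(0,1)$. For each such $t$, choose $p$ so that $t/\sqrt N\to\kappa$. We work along this subsequence, on which $c_\kappa N^{-4/3}\le\pi=o(1/N)$.

Let $\mathsf P^0$ be $\mathsf P$ conditioned on no coordinate in $I$ having modulus in $(t,2t]$. Let $\mathsf P^*$ be $\mathsf P$ conditioned on exactly one such coordinate. Then $\mathsf P^0\le(1+o(1))\mathsf P$. A vector $w^*\sim\mathsf P^*$ is obtained from $w^0\sim\mathsf P^0$ by replacing a uniformly chosen coordinate $l\in I$ with an independent variable $\chi^*$. We write $s=\chi^{*2}/N\in[\kappa^2/2,5\kappa^2]$.

\begin{lem}\label{tilt}
Let $Z$ be a symmetric function of $w_1,\dots,w_k$, and let $Z_0$ be a function of $w_1,\dots,w_{k-1}$. Put $D(w_k)=N^{1/3}(Z_0-Z)$, and let $\E'$ be the expectation over $w_k$ only. Assume the following, where (H1) and (H2) are required for both $w=w^0$ and $w=w^*$.
\begin{itemize}
\item[(H1)] $\E'|D(w)|\le C$ outside an event of probability $e^{-cN}$.
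\item[(H2)] $\E'|D(w)|1\{|D(w)|>N^{1/6}\}\to0$ in probability.
\item[(H3)] With $\Gamma=\E'D(w^*)-\E'D(w^0)$, either $\Pp(\Gamma\ge c)\to1$ or $\Pp(\Gamma\le-c)\to1$.
\end{itemize}
If $Z\Rightarrow F$, then $F(-x)\ge e^{-Cx^2}$ for all large $x$.
\end{lem}

\begin{proof}
For fixed $a$, let $\mathsf P_a=\mathsf P+aN^{-2/3}(\mathsf P^*-\mathsf P^0)$. The event defining $\mathsf P^*$ has probability at least $c_\kappa N^{-1/3}$. So $\mathsf P_a$ is a probability law for large $N$, and its density has second moment at most $1+Ca^2/N$. Let $\Pp_a$ be the $k$-fold product. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\Pp_a(\Omega)^2\le e^{Ca^2}\Pp(\Omega)\qquad\text{for every event }\Omega .
\end{equation}
Thus (H1)--(H3) also hold under $\Pp_a$. Assume $\Gamma\ge c$; in the other case use $\mathsf P_{-a}$.

Let $\varphi$ be smooth and nondecreasing, equal to $0$ up to $z_0$ and to $1$ from $z_0+1$ on. Choose $z_0$ so that $\limsup\E\varphi(Z)\le1/4$. Differentiate the product measure, use the symmetry of $Z$, and expand $\varphi$ at $Z_0+c'a$. By (H1) and (H2),
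\[
\frac d{da}\E_a\varphi(Z+c'a)=\E_a\Big[\varphi'(Z_0+c'a)\Big(c'-\frac kN\Gamma\Big)\Big]+o(1),
\]
where the exceptional event of (H1) is omitted on the right. The derivative is bounded uniformly for $a$ in compact sets. For small $c'>0$, it is at most $o(1)$ by (H3). Integrating gives $\Pp_a(Z\le z_0+1-c'a)\ge1/2$ for large $N$. Then (\ref{cs}) gives $F(z_0+1-c'a)\ge e^{-Ca^2}/4$ for every $a>0$.
\end{proof}

The conclusion excludes a point mass. It also excludes every rescaled Tracy--Widom law, since $\log F_1(-x)\sim-x^3/24$ as $x\to\infty$ \cite{RRV}.

\subsection{Part (i)}

Let $d_1<1$, and suppose (\ref{tw}) holds. In particular, $\lambda_1-a_p\to0$ in probability.

\smallskip\noindent\emph{The tail of $\xi$.}
Suppose $\xi\notin\T_4$, and let $G(t)=\Pp(|\xi|>t)$. Take $t_k\to\infty$ with $t_k^4G(t_k)\ge c$. Choose $T\le t_k$ at which $t^5G(t)$ is at least half of its supremum over $[0,t_k]$. Then
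\[
T\to\infty,\qquad T^4G(T)\ge c/2,\qquad G(t)\le2G(T)(T/t)^5\quad(t\le T).
\]
Fix a large $L$, put $R=T/L$, and choose $p$ with $npG(T)\to L^{-5}/8$. Then $npG(R)\le1/4+o(1)$ and $R^2\ge N$. The constants below do not depend on $L$.

The truncated variable $\bar\xi=\xi1\{|\xi|\le R\}$ satisfies $|\E\bar\xi|\le1/R$, and $\E\bar\xi^j\le CR^j/N^2$ for $j=8,12$. By H\"older's inequality, $(N\E\bar\xi^4)^3\le CNR^8$. By Rosenthal's inequality, the squared norm of a row or column of the truncated matrix has sixth central moment at most $CR^{12}/N$. So the largest row or column norm has mean $O(R)$.

Seginer's theorem \cite{Seg} bounds the expected norm of a centered i.i.d.\ matrix by a constant times the expected largest row and column norms. Hence $\|X\|\le CR$ with probability at least $2/3$. By Lemma \ref{bar}(b), $\lambda_1\le CR^2/N$ with probability at least $1/2$.

On the other hand, with probability bounded away from zero, some entry $X_{il}$ exceeds $T$ in modulus. Since $Y$ is independent of $X$, we then have, with conditional probability tending to one,
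\[
\lambda_1\ge\frac{(XX^T)_{ii}}{(YY^T)_{ii}}\ge\frac{L^2R^2}{2m}.
\]
For large $L$ the two bounds differ by at least one. This contradicts $\lambda_1-a_p\to0$. Hence $\xi\in\T_4$.

\smallskip\noindent\emph{The tail of $\zeta$.}
Now (\ref{condTW}) is available. Comparing characteristic functions near zero shows that $Z=N^{2/3}(\hat\mu-a_p)\to0$ in probability. Suppose $\zeta\notin\T_{8/3}$. We apply Lemma \ref{tilt} to the columns of $Y$, with $Z_0$ the same statistic for the first $m-1$ columns. Each statistic is set to zero on the exponentially unlikely event excluded in Section \ref{s43}.

Let $B$ be the resolvent for the first $m-1$ columns, at the corresponding minimizer, and let $S=\tr B$. Adding a column $w$ lowers $g$ by $N^{-1}w^TB^2w/(N+w^TBw)$. This change and its derivative in $t$ are $O(1/N)$, and $g''\ge c$. Hence
\[
D(w)=\frac{w^TB^2w}{N+w^TBw}+O(1/N).
\]
This is bounded, which gives (H1) and (H2). By Lemma \ref{quad}(b),
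\[
\Gamma=\frac{\tr B^2}{N+S}\,\E'\frac{s(R_l-G_l)}{1+sG_l}+o_P(1),\qquad R_l=\frac{N(B^2)_{ll}}{\tr B^2},\quad G_l=\frac{NB_{ll}}{N+S}.
\]
With probability tending to one, $\tr B^2\asymp N$, so $R_l$ and $G_l$ are bounded. Moreover
\[
\E'(R_l-G_l)=\frac{N^2}{p(N+S)}\ge c .
\]
So (H3) holds for small $\kappa$. Lemma \ref{tilt} then contradicts $Z\to0$. \qed

\subsection{Part (ii)}

Let $d_1>1$, and put $\eta=N^{-7/8}$. The next lemma uses only Conditions \ref{c1} and \ref{c2}. It also holds, with the same proof, for the first $p-1$ rows.

\begin{lem}\label{soft}
Let $K=\ker W$.
\begin{itemize}
\item[(a)] $\theta(K)\to\theta_+$ in probability.
\item[(b)] For each $\eps>0$ there is $\eps'>0$ such that the following holds with probability tending to one. Every unit vector $z\in K$ with $z^T\Pi z\ge\theta_+-\eps'$ satisfies $|P_Jz|^2\le\eps$ for all sets $J$ of at most $\eps'N$ coordinates.
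\item[(c)] There is a constant $C$ such that $\tr B_K(\theta(K)+\eta)\le CN$ with probability tending to one.
\end{itemize}
\end{lem}

\begin{proof}
(a) The upper bound is Lemma \ref{bar}(a). For the lower bound, fix $x\ge2$. Adding a row lowers $\tr B(x)$ by $w^TB^2w/w^TBw\in[0,1]$. By Lemma \ref{quad}(b), this equals $\tr B^2/\tr B+o_P(1)$, for our rows and for Gaussian rows alike. So $\tr B_K(x)$ has variance $O(N)$, and its mean is within $o(N)$ of the Gaussian one. The spectral distribution of $\Pi_K$ therefore has the same limit as in the Gaussian case. That limit is Wachter's law \cite{W}, whose support has right endpoint $\theta_+$.

(b) Put $\delta=\min(1,(\omega_*-1)/2)$. Apply Lemma \ref{bar}(a) to $A=\Pi+\delta P_J$, with tolerance $\eps\delta/2$, and bound the infimum by the value at $\omega_*$. For small $\eps'$, a union bound over all $J$ is possible. It gives
\[
z^T\Pi z+\delta|P_Jz|^2\le\theta_++\eps\delta/2+C\eps'+o(1)
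\]
for all unit $z\in K$. This proves (b) when $\eps'$ is small enough.

(c) Let $K_i$ be the kernel with row $w_i$ omitted. Put $d_i=\theta(K_i)-\theta(K)$ and $f_i=P_{K_i}w_i/|P_{K_i}w_i|^2$. By Lemma \ref{quad}(a) and (\ref{drop}), $\max_i|f_i|^2\le C/N$ with probability tending to one, and $\sum_id_i=O_P(1)$.

Let $x=\theta(K)+\eta$ and $x_i=x+d_i$. The form $x_i-\Pi$ is positive on $K_i$. Evaluate it at $f_i+B_K(x_i)\Pi f_i$, using $f_i\perp K$. This gives $f_i^T\Pi B_K(x_i)\Pi f_i\le x_i|f_i|^2$. Also $B_K(x)\le(1+d_i/\eta)B_K(x_i)$.

Let $(\theta_k,z_k)$ be the eigenpairs of $\Pi_K$, and put $y_k=(f_i^T\Pi z_k)_{i\le p}$. Summing over $i$, we get with probability tending to one
\begin{equation}\label{sum}
\sum_k\frac{|y_k|^2}{x-\theta_k}\le\frac CN\Big(p+\sum_i\frac{d_i}\eta\Big)\le C .
\end{equation}
Since $\sum_iw_if_i^T=I-P_K$, we have $W^Ty_k=(\Pi-\theta_k)z_k$.

We now use \cite[Theorem 1.1]{RV}. It says that an $N\times N$ matrix with i.i.d.\ standardized entries can be given norm at most $C_\eps\sqrt N$ by zeroing an $\eps N\times\eps N$ submatrix, with probability at least $1-7e^{-\eps N/12}$, for $\eps\le1/6$. Apply this to square extensions of $X$ and $Y$. Take $\eps'$ from (b) with $\eps=1/2$, decreased if necessary so that $\eps'<\theta_+/2$. We obtain a set $J$ with $|J|\le\eps'N$ and $\|WP_{J^c}\|\le C\sqrt N$.

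If $\theta_k\ge\theta_+-\eps'$, then (a) and (b) give
\[
c\le|P_{J^c}(\Pi-\theta_k)z_k|\le C\sqrt N\,|y_k| .
\]
By (\ref{sum}), these eigenvalues contribute $O(N)$ to the trace. By (a), the others contribute at most $2N/\eps'$.
\end{proof}

We apply Lemma \ref{tilt} to a smoothed top eigenvalue,
\[
\Psi(K)=\min_{\omega>\theta(K)}\big[\omega+\eta^2\tr B_K(\omega)\big].
\]
By Lemma \ref{soft}(c), $0\le\Psi(\ker W)-\theta(\ker W)=O_P(N^{-3/4})$. Suppose (\ref{tw}) holds. By Lemma \ref{soft}(a) and (\ref{theta}),
\[
Z=N^{2/3}\Big(\Psi(\ker W)-\frac{a_p}{1+a_p}\Big)
\]
converges to a rescaled Tracy--Widom law. Suppose $\xi$ or $\zeta$ is not in $\T_{8/3}$, and let $I$ be the corresponding block of columns. It suffices to verify (H1)--(H3) for
\[
D(w)=N\big(\Psi(K)-\Psi(K\cap w^\perp)\big)\in[0,2N],
\]
where $K$ is now the kernel of the first $p-1$ rows.

Let $\omega$ be the minimizer for $K$. Put $B=B_K(\omega)$, $S=\tr B$ and $\rho=\eta^2B^2$. Then $\tr\rho=1$. Consequently $\theta(K)+\eta\le\omega\le2$ and $S\ge r/2$.

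\smallskip\noindent\emph{Step 1: a bound valid for every $w$.}
We claim that
\begin{equation}\label{Dub}
D(w)\le4N\,w^T\rho w/|P_Kw|^2 .
\end{equation}
Let $H$ be a matrix with range in $K'=K\cap w^\perp$ and $\tr H^TH\le1$. For $\omega'>\theta(K')$, the Cauchy--Schwarz inequality gives
\[
2\eta\tr H\le\eta^2\tr B_{K'}(\omega')+\tr H^T(\omega'-\Pi)H .
\]
Hence $\Psi(K')\ge\tr H^T\Pi H+2\eta\tr H$. Take $H=\eta(I-\hat w\hat w^T)B$, where $\hat w=P_Kw/|P_Kw|$. Expanding the right side gives
\[
\Psi(K)-\big(\omega+\hat w^T(\omega-\Pi)\hat w\big)\,\hat w^T\rho\hat w ,
\]
which proves (\ref{Dub}). Since $\E'w^T\rho w\le C$ for both $w^0$ and $w^*$, Lemma \ref{quad}(a) now gives (H1).

\smallskip\noindent\emph{Step 2: the first-order formula.}
For $w=w^0$ and $w=w^*$, we claim that
\begin{equation}\label{D1}
D(w)=N\,w^T\rho w/w^TBw+o_P(1).
\end{equation}
Let $g_w$ be the convex function whose minimum is $\Psi(K\cap w^\perp)$. By (\ref{upd}), it equals the function for $K$ minus $\eta^2w^TB^2w/w^TBw$, with $B$ taken at the variable point. Put
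\[
\beta_0=\eta^2\tr B^3\le1/\eta,\qquad T=\frac{N\,w^TB^3w}{\tr B^3\;w^TBw}=O_P(1).
\]
For $|t|\le\eta/2$, each power of $B_K(\omega+t)$ is comparable to that of $B$. Differentiating gives
\[
g_w(\omega+t)-g_w(\omega)\ge c\beta_0t^2-C\beta_0T|t|/N .
\]
With probability tending to one, the right side is positive at $t=\pm\eta/2$. By convexity, the minimum of $g_w$ is then at least $g_w(\omega)-CT^2/(N^2\eta)$. Since $N\eta\to\infty$, this proves (\ref{D1}).

\smallskip\noindent\emph{Step 3: the effect of a large entry.}
By a diagonal argument, we may fix a sequence of subspaces $K$ that satisfy the conclusions of Lemma \ref{soft}, for every $\eps$ and all large $p$. Then $S\asymp N$, with constants independent of $\kappa$. Put $R_l=N\rho_{ll}$ and $G_l=NB_{ll}/S$.

Split the spectrum at $\theta_+-\eps'$ and use Lemma \ref{soft}(b). This gives
\[
\tr P_J(\rho+B/S)\le2\eps+C|J|/(\eps'N)+o(1)\qquad\text{for }|J|\le\eps'N .
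\]
Hence $R_l$ and $G_l$ are uniformly integrable when $l$ is uniform in $I$. By (\ref{Dub}) and Lemma \ref{quad}(b), so are $D(w^0)$ and $D(w^*)$. This gives (H2).

Write $w=w^0$. Since $\|B\|/S\to0$, Lemma \ref{quad}(b) gives $w^TBw/S=1+o_P(1)$. For $w^*$ we have
\[
w^{*T}Bw^*/S=1+sG_l+o_P(1),\qquad w^{*T}\rho w^*=w^T\rho w+2\chi^*(\rho w)_l+sR_l+o_P(1).
\]
By uniform integrability, we may take expectations in (\ref{D1}) and replace $\mathsf P^0$ by $\mathsf P$. Under $\mathsf P$, the form $w^T\rho w$ has mean one and $(\rho w)_l$ has mean zero. Therefore
\[
\Gamma=\frac NS\,\E'\frac{s(R_l-G_l)}{1+sG_l}+o(1).
\]
By uniform integrability again, dropping the denominator changes this by $o(\kappa^2)$ as $\kappa\to0$, uniformly in large $p$.

It remains to compute $\E'(R_l-G_l)$. The identities $\tr(\omega-\Pi)B=\dim K$ and $\tr(\omega-\Pi)B^2=S$ give
\[
\tr\Pi(\rho-B/S)=\frac{\dim K}S-\eta^2S\ge c .
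\]
Both $\rho$ and $B/S$ have trace one. So $\E'(R_l-G_l)\ge c$ if $I$ is the block of $Y$, and $\E'(R_l-G_l)\le-c$ if $I$ is the block of $X$. In either case (H3) holds for small $\kappa$.

Lemma \ref{tilt} now contradicts the Tracy--Widom limit of $Z$. Hence $\xi,\zeta\in\T_{8/3}$, and the proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}
\bibitem{ALO} \textsc{Allen-Zhu, Z., Liao, Z.} and \textsc{Orecchia, L.} (2015). Spectral sparsification and regret minimization beyond matrix multiplicative updates. \emph{Proc. 47th ACM STOC}.
\bibitem{BLX} \textsc{Bao, Z., Lee, J.} and \textsc{Xu, X.} (2023). Phase transition for the smallest eigenvalue of covariance matrices. arXiv:2308.09581.
\bibitem{BSS} \textsc{Batson, J., Spielman, D. A.} and \textsc{Srivastava, N.} (2012). Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} \textbf{41}.
\bibitem{BLM} \textsc{Boucheron, S., Lugosi, G.} and \textsc{Massart, P.} (2013). \emph{Concentration Inequalities}. Oxford University Press.
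\bibitem{CT} \textsc{Chafa\"i, D.} and \textsc{Tikhomirov, K.} (2018). On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} \textbf{170}.
\bibitem{Ch} \textsc{Chatterjee, S.} (2019). A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.} \textbf{47}.
\bibitem{CL} \textsc{Chen, G.} and \textsc{Lyu, X.} (2026). Tracy--Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.
\bibitem{DY} \textsc{Ding, X.} and \textsc{Yang, F.} (2018). A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. \emph{Ann. Appl. Probab.} \textbf{28}, 1679--1738.
\bibitem{FJ} \textsc{Fan, Z.} and \textsc{Johnstone, I. M.} (2022). Tracy--Widom at each edge of real covariance and MANOVA estimators. \emph{Ann. Appl. Probab.} \textbf{32}. arXiv:1707.02352.
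\bibitem{HPY} \textsc{Han, X., Pan, G. M.} and \textsc{Yang, Q.} (2018). A unified matrix model including both CCA and F matrices in multivariate analysis: the largest eigenvalue and its applications. \emph{Bernoulli} \textbf{24}. arXiv:1606.04417.
\bibitem{HPZ} \textsc{Han, X., Pan, G. M.} and \textsc{Zhang, B.} (2016). The Tracy--Widom law for the largest eigenvalue of F type matrices. \emph{Ann. Statist.} \textbf{44}. arXiv:1506.00089.
\bibitem{J08} \textsc{Johnstone, I. M.} (2008). Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy--Widom limits and rates of convergence. \emph{Ann. Statist.} \textbf{36}, 2638--2716.
\bibitem{LY} \textsc{Lee, J. O.} and \textsc{Yin, J.} (2014). A necessary and sufficient condition for edge universality of Wigner matrices. \emph{Duke Math. J.} \textbf{163}.
\bibitem{RRV} \textsc{Ram\'irez, J., Rider, B.} and \textsc{Vir\'ag, B.} (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} \textbf{24}.
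\bibitem{RV} \textsc{Rebrova, E.} and \textsc{Vershynin, R.} (2018). Norms of random matrices: local and global problems. \emph{Adv. Math.} \textbf{324}. arXiv:1608.06953.
\bibitem{Seg} \textsc{Seginer, Y.} (2000). The expected norm of random matrices. \emph{Combin. Probab. Comput.} \textbf{9}.
\bibitem{SV} \textsc{Srivastava, N.} and \textsc{Vershynin, R.} (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} \textbf{41}.
\bibitem{TV} \textsc{Tao, T.} and \textsc{Vu, V.} (2011). Random matrices: universality of local eigenvalue statistics. \emph{Acta Math.} \textbf{206}, 127--204.
\bibitem{TW} \textsc{Tracy, C. A.} and \textsc{Widom, H.} (1996). On orthogonal and symplectic matrix ensembles. \emph{Comm. Math. Phys.} \textbf{177}, 727--754.
\bibitem{W} \textsc{Wachter, K.} (1980). The limiting empirical measure of multiple discriminant ratios. \emph{Ann. Statist.} \textbf{8}, 937--957.
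\bibitem{Y} \textsc{Yang, F.} (2019). Edge universality of separable covariance matrices. \emph{Electron. J. Probab.} \textbf{24}. arXiv:1809.04572.
\end{thebibliography}
\end{document}
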